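# A short proof of the Schur expansion of $\mathcal P$-Knuth equivalence classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Pylyavskyy proved that, for a natural unit interval order $\mathcal P$ avoiding two suborders, the generating function of a $\mathcal P$-Knuth equivalence class is the sum of the Schur functions indexed by its $\mathcal P$-tableaux. They also showed that the number of rows of each of these tableaux is the genuine $\mathcal P$-height of the class. We give a short, self-contained proof of both statements. The first follows from one factorization of a pair of columns, with no insertion algorithm and no flagged Schur functions. The second follows by recognizing the height as the width of a partial order.

## 1. Introduction

The Stanley–Stembridge conjecture [SS], now a theorem of Hikita [Hi], concerns the chromatic symmetric functions attached to $(3+1)$-free posets. Gasharov [Ga] showed that their Schur coefficients count $\mathcal P$-tableaux. For natural unit interval orders, Shareshian and Wachs [SW] added a grading to this formula, and Kim and Pylyavskyy [KP] split each graded piece into $\mathcal P$-Knuth equivalence classes. The main theorem of [KP] gives the Schur expansion of each class and the common length of the shapes that occur, provided that $\mathcal P$ avoids two suborders. Its proof constructs an analog of Robinson–Schensted insertion and verifies it by a long case analysis.

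A second line of work uses the noncommutative Schur functions of Fomin and Greene [FG], developed further in [BF]. Hwang [Hw] adapted them to posets and expanded the generating functions of coarser classes. Blasiak, Eriksson, Pylyavskyy and Siegl [BEPS] then obtained the expansion of $\mathcal P$-Knuth classes for all $(3+1)$-free posets, which settled the main conjecture of [KP]. Theirs is the simplest earlier proof that we know. It has two separate parts: a proof that the noncommutative elementary functions commute, and an induction on flagged noncommutative Schur functions. Their theorem does not include the statement about lengths.

In this paper both parts come from one observation. Cut two adjacent columns at the first row where the tableau condition fails. Then, up to $\mathcal P$-Knuth equivalence, the two tails can be moved next to each other without changing the rest of the word (Proposition 4.2). This gives a recursion whose solution shows that the elementary functions commute. It also lets Gasharov's cancellation take place inside a single class. For the statement about lengths, we show that the genuine $\mathcal P$-height of a permutation is the width of a partial order on its letters. Its invariance then comes down to exchanging elements of an antichain.

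Several ingredients are borrowed.

- The passage from commutativity to a determinant is the method of [FG], in the form used in [Hw, BEPS]. The three-relation form of the moves and the statement of Proposition 4.3 are from [BEPS].
- The choice of the tails to be cancelled is from [Ga]. The idea of treating those tails by a symmetry argument is from [SW].
- Exchanging two chains along a ladder appears in various forms in [SW, KP, Eh, BEPS]. Formula (6.2) is a generating-function form of the bracket matching of [LS].
- Lemmas 6.4 and 6.6 are variants of facts about ladders in [KP]. The invariance argument follows the classical pattern of [Gr].

We prove everything that we use, apart from the two textbook facts in Section 2.4. We do not recover the insertion bijection of [KP], which is a separate result of that paper.

Section 2 fixes notation and Section 3 states the main theorem. Section 4 states two propositions on pairs of columns, and Section 5 illustrates them. The proofs are in Sections 6 and 7.

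## 2. Definitions and notations

### 2.1. Partial orders

Let $\mathcal P$ be a partial order $\prec$ on a finite set, whose elements we call letters. We write $a\parallel b$ if $a$ and $b$ are distinct and incomparable. The opposite order is denoted $\mathcal P^*$.

An order on $[1,n]=\{1,\dots,n\}$ is a *natural unit interval order* if there are real numbers $\xi_1<\dots<\xi_n$ such that $a\prec b\iff \xi_a+1<\xi_b$. These inequalities immediately give the following two properties.

- **(3+1)** If $x\prec y\prec z$, then every letter $s$ satisfies $s\succ x$ or $s\prec z$.
- **(2+2)** If $a\prec c$ and $b\prec d$, then $a\prec d$ or $b\prec c$.

We say that $\mathcal P$ *avoids* an order if no induced suborder of $\mathcal P$ is isomorphic to it. The two orders excluded in [KP] have exactly the following relations:
$$\mathcal P_{(3,1,1),5}:\quad 1\prec 3,4,5;\quad 2,3\prec 5.$$
$$\mathcal P_{(4,2,1,1),6}:\quad 1\prec 3,4,5,6;\quad 2\prec 5,6;\quad 3,4\prec 6.$$

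### 2.2. Words and permutations

Words may have repeated letters, and subwords need not be consecutive. For words $u$ and $v$, we write $u\succ v$ if every letter of $u$ is $\succ$ every letter of $v$. The descent set of a word is $\operatorname{des}(w)=\{i: w_i\succ w_{i+1}\}$, and $w$ is *descent-free* if this set is empty.

Let $\mathcal P$ be a natural unit interval order on $[1,n]$, and regard $w\in\mathfrak S_n$ as a word. A pair $(x,z)$ in which $x$ precedes $z$ in $w$ is

- a *fake inversion* if $x>z$ and $x\parallel z$;
- a *genuine inversion* if $x\succ z$ and $w$ has no subword $xd_1\cdots d_mz$ with $x\parallel d_1\parallel\cdots\parallel d_m\parallel z$.

Let $\operatorname{finv}(w)$ be the number of fake inversions. The *genuine $\mathcal P$-height* $\operatorname{ght}(w)$ is the largest length $k\ge1$ of a sequence of letters $x_1,\dots,x_k$ in which every $(x_i,x_{i+1})$ is a genuine inversion.

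### 2.3. Columns and $\mathcal P$-tableaux

A *column* is a possibly empty word $C=c_k\cdots c_1$ with $c_k\succ\dots\succ c_1$. Its entry in row $i$ is $c_i$. A pair of columns $(C,D)$ has a *defect* in row $i$ if $d_i$ exists and either $c_i$ does not exist or $c_i\succ d_i$.

A sequence $T=(C_1,\dots,C_l)$ of nonempty columns satisfies the *tableau condition* if no pair $(C_j,C_{j+1})$ has a defect. Its *shape* is the partition with column lengths $|C_1|\ge\dots\ge|C_l|$, and its *reading word* is $\operatorname{read}(T)=C_1\cdots C_l$. It is a *$\mathcal P$-tableau* if, in addition, it contains each letter exactly once.

The last letter of $C_j$ is not $\succ$ the first letter of $C_{j+1}$, since otherwise row 1 would have a defect. Hence $\operatorname{read}(T)$ determines $T$.

### 2.4. Schur and fundamental quasi-symmetric functions

For $S\subset[1,n-1]$, let $F_S=\sum x_{i_1}\cdots x_{i_n}$, summed over $i_1\le\dots\le i_n$ with $i_j<i_{j+1}$ for $j\in S$. We use two standard facts.

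**(S1)** The linear involution $F_S\mapsto F_{[1,n-1]\setminus S}$ sends $s_\lambda$ to $s_{\lambda'}$. This follows by transposing the standard tableaux in Gessel's expansion of $s_\lambda$ [St, Theorem 7.19.7].

**(S2)** For a partition $\mu$ with $l$ parts and $\sigma\in\mathfrak S_l$, put $\alpha(\sigma)_j=\mu_{\sigma(j)}-\sigma(j)+j$. The coefficient of $s_\mu$ in a symmetric function $f$ is
$$\sum_{\sigma\in\mathfrak S_l}\operatorname{sgn}(\sigma)\,[x^{\alpha(\sigma)}]f,$$
where terms with a negative exponent are zero. This is the Jacobi–Trudi identity [St, Theorem 7.16.1], paired with $f$.

## 3. $\mathcal P$-Knuth equivalence and the main theorem

### 3.1. Definition of $\mathcal P$-Knuth equivalence

**Definition 3.1.** A *$\mathcal P$-Knuth move* changes three consecutive letters of a word in one of the following ways, where $a\prec c$ throughout.

- **(K1)** $bca\leftrightarrow bac$, if $a\prec b$ and $b\not\succ c$.
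- **(K2)** $acb\leftrightarrow cab$, if $b\prec c$ and $a\not\succ b$.
- **(K3)** $bca\leftrightarrow cab$, if $b\not\succ a$ and $b\not\prec c$ (equivalently, if $a\parallel b\parallel c$).

We write $\sim$ for the equivalence relation that these moves generate.

On permutations these are the moves of [KP, Definition 4.1]. Case (1) there is (K3), case (2) is two instances of (K1), case (3) is two instances of (K2), and case (4) is one instance each of (K1) and (K2). So the equivalence classes in $\mathfrak S_n$ are the vertex sets of the connected $\mathcal P$-Knuth equivalence graphs.

By *duality* we mean reversing all words and replacing $\mathcal P$ by $\mathcal P^*$. Duality exchanges (K1) with (K2), and it exchanges the two sides of (K3). It preserves columns, descent-free words, and the properties (3+1) and (2+2).

### 3.2. Genuine height and fake inversions

In the rest of this section, $\mathcal P$ is a natural unit interval order on $[1,n]$.

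**Proposition 3.2.**

1. If $T$ is a $\mathcal P$-tableau, then $\operatorname{ght}(\operatorname{read}(T))$ is the number of rows of $T$.
2. If $\mathcal P$ avoids $\mathcal P_{(3,1,1),5}$ and $\mathcal P_{(4,2,1,1),6}$, then $\operatorname{ght}$ is constant on each equivalence class in $\mathfrak S_n$.

We prove this in Section 6.3.

**Lemma 3.3.** The statistic $\operatorname{finv}$ is constant on each equivalence class in $\mathfrak S_n$.

*Proof.* Moves (K1) and (K2) transpose two adjacent comparable letters. In (K3) we have $\xi_b\le\xi_a+1<\xi_c\le\xi_b+1$, so $a<b<c$. This move therefore trades the fake inversion $(b,a)$ for $(c,b)$. ∎

### 3.3. Generating functions and the main theorem

For an equivalence class $V\subset\mathfrak S_n$, let $\operatorname{finv}(V)$ be the common value in Lemma 3.3, and put
$$\gamma_V=\sum_{w\in V}t^{\operatorname{finv}(w)}F_{\operatorname{des}(w)}.$$

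**Theorem 3.4 (Main theorem).** Let $\mathcal P$ be a natural unit interval order on $[1,n]$, and let $V\subset\mathfrak S_n$ be a $\mathcal P$-Knuth equivalence class. Let $\lambda_1,\dots,\lambda_k$ be the shapes, with multiplicity, of the $\mathcal P$-tableaux whose reading words lie in $V$.

**(A)** We have $\gamma_V=t^{\operatorname{finv}(V)}(s_{\lambda_1}+\dots+s_{\lambda_k})$.

**(B)** If $\mathcal P$ avoids $\mathcal P_{(3,1,1),5}$ and $\mathcal P_{(4,2,1,1),6}$, then every $\lambda_i$ has length $\operatorname{ght}(w)$, for every $w\in V$.

This contains the main theorem of [KP], where avoidance is assumed in both parts.

## 4. Pairs of columns

In this section $\mathcal P$ is any finite order satisfying (3+1).

### 4.1. Heads and tails

**Definition 4.1.** Let $A=a_k\cdots a_1$ and $B=b_m\cdots b_1$ be columns, with $m\ge k\ge0$ and $a_i\not\succ b_i$ for all $i\le k$. The pair $(A,B)$ is

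- a *rectangle* if $m=k$;
- a *head* if $m=k+1$;
- a *ladder* if it is a head and $a_i\not\prec b_{i+1}$ for all $i\le k$.

Equivalently, a ladder is a pair of columns of lengths $k$ and $k+1$ with $b_i\parallel a_i\parallel b_{i+1}$ for all $i\le k$.

**Proposition 4.2.** Let $(A,B)$ be a head, and let $C',D'$ be columns with $C'D'\succ AB$. Then $(C'A,D'B)$ is a pair of columns whose first defect is in row $|B|$, and
$$C'A\;D'B\ \sim\ C'D'\;AB.$$
Every pair of columns with a defect arises in this way exactly once.

We call $(A,B)$ the head of this pair, and $C',D'$ its *tails*.

### 4.2. Elementary functions

Let $\mathcal A$ be the ring of integer combinations of equivalence classes of words, multiplied by concatenation. For a set $U$ of letters, let $e_p(U)\in\mathcal A$ be the sum of all columns of length $p$ with letters in $U$. Thus $e_0(U)=1$, and $e_p(U)=0$ for $p<0$. We write $e_p$ when $U$ is the set of all letters.

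**Proposition 4.3.** For all $p$, $q$ and $U$, we have $e_p(U)e_q(U)=e_q(U)e_p(U)$.

## 5. Examples

**Example 5.1.** Let $a\prec b$ mean $b-a\ge2$. Then $(42,531)$ is a ladder, and its two columns commute:
$$42531\sim45231\sim45312\sim53412\sim53142 .$$
The moves are (K2), (K3), (K3) and (K1), in this order.

**Example 5.2.** Let $\mathcal P$ be the usual order on $[1,4]$. The pair $(32,41)$ has head $(\emptyset,1)$ and tails $32$ and $4$. Gasharov's involution swaps the tails and produces $(4,321)$. This leaves the equivalence class, since $3241\not\sim4321$. We instead apply $e_2e_1=e_1e_2$ to the tails. Since $32\cdot4\sim3\cdot42$, the pair $(32,41)$ cancels against $(3,421)$.

## 6. Proof of Propositions 4.2, 4.3, and 3.2

### 6.1. Proof of Proposition 4.2

**Lemma 6.1.** Let $A=a_k\cdots a_1$ and $B=b_m\cdots b_1$ be columns, with $m>k$ and $a_i\not\succ b_i$ for all $i\le k$. Then
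$$AB\sim b_m\cdots b_{k+1}\,\rho_k\cdots\rho_1,\qquad\text{where }\ \rho_i=\begin{cases}a_ib_i&\text{if }a_i\prec b_{i+1},\\ b_ia_i&\text{otherwise.}\end{cases}$$

*Proof.* The case $k=0$ is trivial, so let $k\ge1$. For $j\ge3$ we have $a_1\prec b_j$, by (3+1) applied to $b_1\prec b_2\prec b_j$. We also have $a_1\not\succ b_{j-1}$, because $a_1\not\succ b_1$. So (K2) moves $a_1$ to the right past $b_m,\dots,b_3$.

Next, $a_1b_2b_1\sim b_2\rho_1$, by (K2) if $a_1\prec b_2$ and by (K3) otherwise. Hence $a_1B\sim b_m\cdots b_2\,\rho_1$. Now apply induction to $a_k\cdots a_2$ and $b_m\cdots b_2$. ∎

We turn to the proposition. Put $k=|A|$. The pair $(C'A,D'B)$ has no defect in rows $1,\dots,k$. It has one in row $k+1$, because $C'\succ b_{k+1}$. Two applications of Lemma 6.1 give
$$A\,D'B\ \sim\ D'\,b_{k+1}\rho_k\cdots\rho_1\ \sim\ D'AB,$$
which proves the stated equivalence.

Conversely, suppose that the first defect of $(C,D)$ is in row $k+1$. Then $|C|\ge k$ and $|D|\ge k+1$. We are forced to write $C=C'A$ and $D=D'B$ with $|A|=k$ and $|B|=k+1$, and $(A,B)$ is a head. Every letter $z$ of $C'D'$ satisfies $z\succ b_{k+1}$; for letters of $C'$ this is because of the defect. If $k\ge1$, then (3+1) applied to $b_k\prec b_{k+1}\prec z$ also gives $a_k\prec z$. Thus $C'D'\succ AB$. ∎

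### 6.2. Proof of Proposition 4.3

Property (3+1) passes to suborders, so we may assume that $U$ is the set of all letters. Define a second bilinear product on $\mathcal A$ by setting, for words $u$ and $v$,
$$u*v=\begin{cases}uv&\text{if }u\succ v,\\0&\text{otherwise.}\end{cases}$$
This product is associative. It is well defined because moves only permute letters. Let $R$, $H$ and $L$ be the sums of the words $AB$ over all rectangles, heads and ladders $(A,B)$, respectively.

**Lemma 6.2.** We have $H=L*R$.

*Proof.* Let $(A,B)$ be a head with $|A|=k$. Let $r$ be the largest index with $a_r\prec b_{r+1}$, or $r=0$ if there is none. The first $r$ rows form a rectangle $(A_0,B_0)$, and the remaining rows form a ladder $(A_1,B_1)$.

We claim that $A_1B_1\succ A_0B_0$. Only the relation $a_{r+1}\succ b_r$, for $0<r<k$, is not immediate. It follows from (3+1) applied to $b_r\prec b_{r+1}\prec b_{r+2}$, since $a_{r+1}\not\prec b_{r+2}$. Conversely, any ladder and rectangle with $A_1B_1\succ A_0B_0$ come from exactly one head, namely $(A_1A_0,B_1B_0)$.

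It remains to show that $AB\sim A_1B_1A_0B_0$. This is trivial if $r=0$. Otherwise $\rho_r=a_rb_r$, and Lemma 6.1 gives
$$AB\sim(b_{k+1}\rho_k\cdots\rho_{r+1})\;a_r\;(b_r\rho_{r-1}\cdots\rho_1)\sim (A_1B_1)\;a_r\;(a_{r-1}\cdots a_1B_0).\qquad∎$$

**Lemma 6.3.** If $(A,B)$ is a ladder, then $AB\sim BA$.

*Proof.* Reversing each of the two columns gives a ladder for $\mathcal P^*$. So Lemma 6.1 and its dual give
$$AB\sim b_{k+1}(b_ka_k)\cdots(b_1a_1),\qquad BA\sim(a_kb_{k+1})\cdots(a_1b_2)\,b_1 .$$
The moves $b_{i+1}b_ia_i\leftrightarrow a_ib_{i+1}b_i$ of type (K3), for $i=k,\dots,1$, turn the first right-hand side into the second. ∎

For $d\in\mathbb Z$, let $G_d=\sum_p e_pe_{p+d}$. This is the sum of the words $CD$ over all pairs of columns with $|D|-|C|=d$. By Proposition 4.2 and Lemma 6.2, the pairs with a defect contribute $G_{d-1}*L*R$. If $d\ge1$, every pair has a defect. If $d=0$, the pairs without a defect are the rectangles. This proves the first two of the identities
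$$G_0=R+G_{-1}*L*R,\qquad G_d=G_{d-1}*L*R,\qquad G_{-d}=R*L*G_{1-d}\qquad(d\ge1).\tag{6.1}$$
The third is the dual of the second. Indeed, duality reverses $*$-products, sends $G_d$ to $G_{-d}$ and $R$ to $R$, and sends $L$ to $L$ by Lemma 6.3.

Let $W_m=R*L*R*\cdots*L*R$, with $m$ factors $L$. From (6.1) we get
$$G_0=R+R*L*G_0*L*R.$$
A $*$-product vanishes if it has more factors $L$ than there are letters. Iterating therefore gives $G_0=W_0+W_2+W_4+\cdots$. Using (6.1) again, we obtain
$$G_d=W_d+W_{d+2}+W_{d+4}+\cdots=G_{-d}\qquad(d\ge0).\tag{6.2}$$
Comparing the words of length $2p+d$ gives $e_pe_{p+d}=e_{p+d}e_p$. ∎

### 6.3. Proof of Proposition 3.2

Here $\mathcal P$ is a natural unit interval order on $[1,n]$.

**Lemma 6.4.** Let $d_0\cdots d_m$ be a descent-free word with $d_0\succ d_m$. Suppose that no shorter subword from $d_0$ to $d_m$ is descent-free. Then $m\ge2$, $d_i\succ d_j$ whenever $j\ge i+2$, and $d_i\parallel d_{i+1}$ for all $i<m$.

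*Proof.* Clearly $m\ge2$. If $j\ge i+2$ and $d_i\not\succ d_j$, we could delete the letters between $d_i$ and $d_j$. If $d_i\preceq d_{i+1}$, then $d_{i+1}\succeq d_i\succ d_{i+2}$ when $i+2\le m$, and $d_{i-1}\succ d_{i+1}\succeq d_i$ otherwise. In both cases the word has a descent. ∎

For $w\in\mathfrak S_n$, draw an arrow $x\to z$ whenever $x$ precedes $z$ in $w$ and $x\not\succ z$. The directed paths are exactly the descent-free subwords of $w$. Write $x\le_w z$ if there is a path from $x$ to $z$, possibly of length zero. This is a partial order, and we call its antichains the *antichains of $w$*.

**Lemma 6.5.** The largest size of an antichain of $w$ is $\operatorname{ght}(w)$.

*Proof.* Let $x$ precede $z$. Then $(x,z)$ is a genuine inversion if and only if $x\not\le_w z$. Indeed, both conditions fail if $x\not\succ z$. If $x\succ z$, a subword of successively incomparable letters is a path, and a shortest path from $x$ to $z$ is such a subword by Lemma 6.4.

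It remains to show that if $(x,y)$ and $(y,z)$ are genuine inversions, then so is $(x,z)$. A path from $x$ to $z$ cannot contain $y$, so it has an arrow $r\to s$ with $r$ before $y$ and $s$ after $y$. From $x\not\le_w y$ and $y\not\le_w z$ we get $r\succ y\succ s$, which contradicts $r\to s$. ∎

*Proof of Proposition 3.2(1).* Each row of $T$ is a path in $\operatorname{read}(T)$, so an antichain meets it at most once. The first column of $T$ is an antichain. Now apply Lemma 6.5. ∎

The avoidance hypothesis enters only through the next lemma.

**Lemma 6.6.** Suppose that $\mathcal P$ avoids $\mathcal P_{(3,1,1),5}$ and $\mathcal P_{(4,2,1,1),6}$. If $x\succ y\succ z$, then every descent-free word from $x$ to $z$ contains $y$.

*Proof.* Suppose not. Fix $y$, and take a shortest descent-free word $d_0\cdots d_m$ that omits $y$ and has $d_0\succ y\succ d_m$. By minimality, $d_i\parallel y$ for $0<i<m$, and Lemma 6.4 applies. This determines the order on $\{y,d_0,\dots,d_m\}$.

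- If $m=2$, it violates (3+1).
- If $m=3$, then $(d_3,d_2,y,d_1,d_0)$ is a copy of $\mathcal P_{(3,1,1),5}$.
- If $m=4$, then $(d_4,d_3,d_2,y,d_1,d_0)$ is a copy of $\mathcal P_{(4,2,1,1),6}$.
- If $m\ge5$, then $(d_4,y,d_2,d_1,d_0)$ is a copy of $\mathcal P_{(3,1,1),5}$. ∎

*Proof of Proposition 3.2(2).* Duality reverses all arrows, so it preserves antichains. It also preserves the conclusion of Lemma 6.6. It therefore suffices to take $w=u\,bca\,v$ and prove two statements:

- $\operatorname{ght}(w')=\operatorname{ght}(w)$ if $w'=u\,bac\,v$ is obtained by (K1);
- $\operatorname{ght}(w')\ge\operatorname{ght}(w)$ if $w'=u\,cab\,v$ is obtained by (K3).

In both cases $w$ and $w'$ have the same arrows, except among $a,b,c$. Moreover, $a\succ s$ implies $c\succ s$ and $b\succ s$; in case (K3) the latter follows from (3+1). Thus
$$\text{if $s$ is in $v$, and $b\to s$ or $c\to s$, then $a\to s$.}\tag{6.3}$$
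Let $Q$ be the set of letters $q$ of $v$ with $a\le_w q$. By (6.3), any path in $w$ or $w'$ that meets $\{a,b,c\}$ and ends in $v$ must end in $Q$.

**Case (K1).** The arrows of $w'$ are those of $w$ together with $a\to c$. Since $a\prec c$, a path $r\to a\to c$ shortens to $r\to c$, and a path $a\to c\to s$ shortens to $a\to s$. Hence the antichains of $w'$ are exactly the antichains of $w$ that do not contain both $a$ and $c$.

Let $I$ be an antichain of $w$ containing $a$ and $c$. Then $b\notin I$, since $b\to c$. Take $x\in I\setminus\{c\}$. We cannot have $x\le_w b$, since this gives $x\le_w c$. We also cannot have $b\le_w x$. For $x=a$ there is no such path, and for $x\ne a$ it would put $x$ in $Q$, although $a\in I$. So $(I\setminus\{c\})\cup\{b\}$ is an antichain of $w'$ of size $|I|$.

**Case (K3).** The arrows among $a,b,c$ are $b\to c$ and $b\to a$ in $w$, and $c\to b$ and $a\to b$ in $w'$. Let $I$ be an antichain of $w$. We find an antichain of $w'$ of the same size.

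For $r$ in $u$, an arrow $r\to a$ implies $r\to b$, because $r\succ b$ would force $r\succ a$ by (2+2). Since also $b\to a$ in $w$, every letter that is $\le_w$-comparable with $a$ is $\le_w$-comparable with $b$. Replacing $b$ by $a$ if necessary, we may therefore assume that $b\notin I$.

Call $q\in I$ *bad* if $p\le_{w'}q$ for some other $p\in I$. If no letter is bad, then $I$ is an antichain of $w'$ and we are done. Otherwise take such $p$ and $q$, and a shortest path from $p$ to $q$ in $w'$. It is not a path in $w$, so it uses $c\to b$ or $a\to b$, and then continues into $v$. By (6.3) and minimality, it uses $c\to b$. Hence $p\le_w c$ and $q\in Q$. In particular, every bad letter lies in $Q$, and $a\notin I$.

We claim that $I\cap Q=\{q\}$. Suppose that $y,z\in I\cap Q$, with $y$ before $z$. Then $y\succ z$. Also $c\succ y$, since otherwise $p\le_w c\to y$. Prefixing $cb$ to a path from $a$ to $z$ in $w$ gives a descent-free word from $c$ to $z$. By Lemma 6.6 this word contains $y$. So $y\le_w z$, a contradiction.

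Thus $q$ is the only bad letter, and no path in $w'$ leads from $a$ to $I\setminus\{q\}$. A path in $w'$ from $I\setminus\{q\}$ to $a$ would also be a path in $w$, and would extend to $q$, which is impossible. So $(I\setminus\{q\})\cup\{a\}$ is an antichain of $w'$ of size $|I|$.

By Lemma 6.5, both statements follow. ∎

## 7. Proof of Theorem 3.4

Part (B) is immediate from Proposition 3.2. We prove (A).

### 7.1. Cancellation

Fix a partition $\mu$ with $l$ parts, and define $\alpha(\sigma)$ as in (S2). We claim that in $\mathcal A$,
$$\sum_{\sigma\in\mathfrak S_l}\operatorname{sgn}(\sigma)\,e_{\alpha(\sigma)_1}\cdots e_{\alpha(\sigma)_l}=\sum_T\operatorname{read}(T),\tag{7.1}$$
where $T$ runs over the sequences of columns that satisfy the tableau condition and have shape $\mu'$.

The left side is the sum of the terms $\operatorname{sgn}(\sigma)\,C_1\cdots C_l$, over all $\sigma$ and all columns with $|C_j|=\alpha(\sigma)_j$. Suppose that no pair $(C_j,C_{j+1})$ has a defect. Then $\alpha(\sigma)$ is weakly decreasing, so $\mu_{\sigma(j)}-\sigma(j)$ is strictly decreasing in $j$, and $\sigma$ is the identity. These terms give the right side.

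For any other term, let $i$ be the first row in which some pair $(C_j,C_{j+1})$ has a defect, and take $j$ largest for this $i$. Define the *frame* of the term to consist of $i$, $j$, the head $(A,B)$ of $(C_j,C_{j+1})$, and the columns $C_h$ for $h\ne j,j+1$.

Fix a frame, and let $U$ be the set of letters $z$ with $z\succ AB$. Replace the two tails by arbitrary columns with letters in $U$. This changes nothing in rows $1,\dots,i-1$, and nothing in row $i$ to the right of column $j$. By Proposition 4.2, it also keeps the defect of $(C_j,C_{j+1})$ in row $i$. So the sequences of columns with this frame are exactly those obtained by choosing the two tails freely in $U$.

Consider the permutations $\sigma$ with $\alpha(\sigma)_h=|C_h|$ for all $h\ne j,j+1$. By Proposition 4.2, the terms with such a $\sigma$ and the given frame sum to
$$\operatorname{sgn}(\sigma)\;C_1\cdots C_{j-1}\;e_p(U)\,e_q(U)\;AB\;C_{j+2}\cdots C_l,$$
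where $p=\alpha(\sigma)_j-i+1$ and $q=\alpha(\sigma)_{j+1}-i$. Exchanging $\sigma(j)$ and $\sigma(j+1)$ preserves this set of permutations, changes the sign, and exchanges $p$ with $q$. By Proposition 4.3, these sums cancel in pairs. This proves (7.1).

### 7.2. The Schur coefficients

For $g\in\mathcal A$, let $[V]g$ be the coefficient of the class $V$ in $g$. Put
$$f=\sum_{w\in V}F_{[1,n-1]\setminus\operatorname{des}(w)}.$$
The monomial $x_1^{\alpha_1}\cdots x_l^{\alpha_l}$ occurs in the summand indexed by $w$ exactly when $w$ is a concatenation of columns of lengths $\alpha_1,\dots,\alpha_l$. Hence
$$[x^\alpha]f=[V]\,e_{\alpha_1}\cdots e_{\alpha_l}.$$
By Proposition 4.3, $f$ is symmetric. By (S2) and (7.1), the coefficient of $s_\mu$ in $f$ is the number of $\mathcal P$-tableaux of shape $\mu'$ whose reading word lies in $V$. Thus $f=s_{\lambda_1'}+\dots+s_{\lambda_k'}$. Applying (S1) and Lemma 3.3, we conclude that
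$$\gamma_V=t^{\operatorname{finv}(V)}\sum_{w\in V}F_{\operatorname{des}(w)}=t^{\operatorname{finv}(V)}(s_{\lambda_1}+\dots+s_{\lambda_k}).\qquad∎$$

*Remark.* Apart from the power of $t$, the proof of (A) used only (3+1), and it never required the letters of a word to be distinct. It therefore also proves the Schur expansion of [BEPS] for all $(3+1)$-free posets and all equivalence classes of words.

## References

[BEPS] J. Blasiak, H. Eriksson, P. Pylyavskyy, I. Siegl, *Noncommutative Schur functions for posets*, Selecta Math. (N.S.) 31 (2025), Paper 21; arXiv:2211.03967.

[BF] J. Blasiak, S. Fomin, *Noncommutative Schur functions, switchboards, and Schur positivity*, Selecta Math. (N.S.) 23 (2017), 727–766.

[Eh] H. Ehrhard, *A crystal analysis of $P$-arrays*, arXiv:2205.01834.

[FG] S. Fomin, C. Greene, *Noncommutative Schur functions and their applications*, Discrete Math. 193 (1998), 179–200.

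[Ga] V. Gasharov, *Incomparability graphs of $(3+1)$-free posets are $s$-positive*, Discrete Math. 157 (1996), 193–197.

[Gr] C. Greene, *An extension of Schensted's theorem*, Adv. Math. 14 (1974), 254–265.

[Hi] T. Hikita, *A proof of the Stanley–Stembridge conjecture*, arXiv:2410.12758.

[Hw] B.-H. Hwang, *Chromatic quasisymmetric functions and noncommutative $P$-symmetric functions*, arXiv:2208.09857.

[KP] D. Kim, P. Pylyavskyy, *Robinson–Schensted correspondence for unit interval orders*, Selecta Math. (N.S.) 27 (2021); arXiv:2003.12123.

[LS] A. Lascoux, M.-P. Schützenberger, *Le monoïde plaxique*, in Noncommutative Structures in Algebra and Geometric Combinatorics (Naples, 1978), CNR, Rome, 1981, 129–156.

[SS] R. P. Stanley, J. R. Stembridge, *On immanants of Jacobi–Trudi matrices and permutations with restricted position*, J. Combin. Theory Ser. A 62 (1993), 261–279.

[St] R. P. Stanley, *Enumerative Combinatorics, Volume 2*, Cambridge University Press, 1999.

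[SW] J. Shareshian, M. L. Wachs, *Chromatic quasisymmetric functions*, Adv. Math. 295 (2016), 497–551.
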